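# Optimal online scheduling of stochastically generated tasks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a processor whose tasks randomly generate further tasks, and asks which online scheduler is least likely to run out of memory. We prove that in every task system one static priority rule minimizes the probability of needing $k$ memory cells, up to a constant factor and for all $k$ at once. This answers a question of Brázdil, Esparza, Kiefer and Luttenberger. We determine the order of the optimal probability for both subcritical and critical systems, and approximate its exponential rate in polynomial time. A case study exhibits a system where this probability is of order $\sqrt k\,2^{-k}$.

## 1. Introduction

Many computations create their workload as they run: a branch-and-bound search opens subproblems, and a multithreaded program forks threads [KZ93, BL99]. Pending tasks have to be stored, and the memory this takes depends on the order of execution. Brázdil, Esparza, Kiefer and Luttenberger [BEKL12] introduced *task systems* to model this situation. Each task has one of finitely many types, and executing it replaces it by at most two new tasks, drawn from a distribution that depends on the type. The *completion space* is the largest number of tasks stored at any one time.

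For *offline* schedulers, which know all random choices in advance, the optimal completion space is described exactly in [BEKL12]. Less is known about *online* schedulers, which see only the past. For these, the same work gives exponential upper and lower tail bounds, whose rates differ in general, and analyses two particular families of schedulers. It closes with the open problem of computing and analysing optimal online schedulers [BEKL12, Section 6].

We solve this problem for the criterion used there, the probability that the completion space reaches $k$. For every task system we construct a fixed ordering of the types with the following property. Always executing the first available type is optimal within a constant factor, even against history-dependent schedulers designed for a particular $k$. No single scheduler need be exactly optimal for all $k$, so the constant cannot be removed. We also find the order of the optimal probability. If the expected running time is finite, then this probability either vanishes for large $k$ or is of order $k^au^{-k}$. Here $u$ is given by a variational formula and $a\ge0$ is rational. If the expected running time is infinite, the order is $k^{-2^{1-h}}$ for an explicit integer $h\geq 1$.

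The main argument has two steps. We first replace the overflow probability by a total cost that is exponential in the number of stored tasks, and minimize this cost exactly by an index rule. We then let the base of the exponential approach the point where the cost becomes infinite, and truncate the value function so that it bounds the overflow probability of every scheduler from below. The first step adapts ideas from the theory of bandit processes. The second is the core of the paper.

Section 2 presents the model and states the main theorem. Sections 3 and 4 prove it for subcritical and critical systems, respectively. Section 5 contains a case study and Section 6 concludes. The standard results that we use are stated in the Appendix as (A1)–(A5).

## 2. Models and problem formulation

### 2.1. Model syntax and semantics

We identify multisets over a finite set $\Gamma$ with vectors $x\in\mathbb N_0^\Gamma$, and write $|x|$ for their size. For $v\in[0,\infty]^\Gamma$ we put $v^x=\prod_X v(X)^{x(X)}$. Vector inequalities are componentwise and $\|\cdot\|$ is the maximum norm. The notation $F\asymp G$ means $cG\le F\le CG$. The positive constants $c,C$ may depend on the task system and may change from line to line, but never depend on $k$ or on the scheduler.

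**Definition 1.** A *task system* consists of a set $\Gamma$ of $n$ types, an initial type $X_0$, and for each $X\in\Gamma$ a distribution $P(X,\cdot)$ on multisets of size at most two. If $P(X,\alpha)>0$ we call $X\hookrightarrow\alpha$ a *rule*.

Applying rules independently, starting from $X_0$, generates a random *family tree*. As in [BEKL12], we assume that every type occurs in this tree with positive probability, and that its number of nodes $T$ is almost surely finite. Define
$$f_X(v)=\sum_\alpha P(X,\alpha)v^\alpha,\qquad A(X,Y)=\sum_\alpha P(X,\alpha)\alpha(Y).$$
The spectral radius of $A$ is at most one. The system is *subcritical* if it is less than one, and *critical* otherwise.

The *pool* $x_t$ of pending tasks starts at $x_0=X_0$. At each step $t<T$ an *online scheduler* $\sigma$ selects a task in the pool, using the history and possibly randomization. The selected task is replaced by its children, which are revealed at that moment. The *completion space* is $S=\max_t|x_t|$. An ordering $\pi=(Y_1,\dots,Y_n)$ of $\Gamma$ defines a *priority scheduler*, also denoted by $\pi$, which always selects a task of the first type present.

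For a function $\Phi$ on pools and a type $X$ present in $x$, let
$$D_X\Phi(x)=\sum_\alpha P(X,\alpha)\,\Phi(x-X+\alpha)-\Phi(x).$$
If all these drifts are nonnegative, then $\Phi(x_t)$ is a submartingale under every scheduler. For product functions we have
$$D_X v^x=\delta_X(v)\,v^x,\qquad\text{where }\ \delta_X(v)=f_X(v)/v(X)-1. \tag{2.1}$$

A *component* is a strongly connected component of the graph on $\Gamma$ with an edge from $X$ to $Y$ whenever $A(X,Y)>0$. It is *critical* if the restriction of $A$ to it has spectral radius one. The system is *expansive* if some rule $X\hookrightarrow YZ$ has $X,Y,Z$ in the same component. A *cluster* is a maximal connected part of the family tree whose types lie in one component.

A priority scheduler is *bottom-up* if $Y$ precedes $X$ whenever $Y$ is reachable from $X$ but not conversely. Such a scheduler starts clusters of a component only when no task of that component is in the pool, and it starts at most two at once. Hence

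$$\text{under a bottom-up scheduler the pool meets at most $2n$ clusters at any time.}\tag{2.2}$$

### 2.2. Example: the best choice depends on the memory size

Consider the rules
$$X_0\hookrightarrow XY,\qquad X\hookrightarrow YY\mid\emptyset,\qquad Y\hookrightarrow ZZ\mid\emptyset,\qquad Z\hookrightarrow\emptyset,$$
where alternatives have probability $1/2$. The first decision is taken in the pool $XY$.

Selecting $X$ gives $\mathsf P(S\ge3)=1/2$, whereas selecting $Y$ gives $5/8$. On the other hand, selecting $X$ makes $\mathsf P(S\ge4)$ positive, whereas the priority order $Z,Y,X$ keeps $S\le3$. Thus no scheduler minimizes both probabilities.

### 2.3. Problem formulation

Let $p_k^\sigma=\mathsf P^\sigma(S\ge k)$ and $p_k=\inf_\sigma p_k^\sigma$. The infimum is over all online schedulers and is taken separately for each $k$. In view of the example, we pose the question of [BEKL12] as follows.

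**Problem 1.** Determine the order of $p_k$, and compute one online scheduler that attains it for all $k$.

Call $w\in[1,\infty)^\Gamma$ *deficient* if $w\ne\mathbf 1$ and $f(w)\ge w$, and define
$$u=\inf\{\|w\|:\ w\text{ is deficient}\}\in[1,\infty].$$

**Theorem 1.** *For every task system there are a priority scheduler $\pi^*$ and a constant $C$ such that*
$$p_k^{\pi^*}\le C\,p_k\qquad\text{for all }k\ge1.$$
*Moreover, the following hold.*

1. *If the system is subcritical and not expansive, then $p_k=0$ for $k>2n$.*
2. *If it is subcritical and expansive, then $1<u<\infty$ and $p_k\asymp k^au^{-k}$ for a rational $a\ge0$.*
3. *If it is critical, then $p_k\asymp k^{-2^{1-h}}$, where $h$ is the largest number of critical components met by a path in the graph of types.*

*For rational rule probabilities, $\pi^*$, $u$, $a$ and $h$ are computable.*

The three cases are proved in Proposition 2, Theorem 3 and Theorem 5. Computation is treated in Sections 3.4 and 4.2.

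### 2.4. Comments on the model and problem formulation

The closest earlier work is [BEKL12], which we cite by its arXiv numbering. For subcritical systems it contains the following results.

- If $v,w>\mathbf 1$ satisfy $f(v)\le v$ and $f(w)\ge w$, then $c\|w\|^{-k}\le p_k^\sigma\le C(\min_X v(X))^{-k}$ for every online scheduler (Theorem 4.1).
- The upper bound improves for the *light-first* scheduler, which orders the types by $v$ (Theorem 4.3).
- The resulting bounds match for one family of systems with two types (Example 4.4).
- Every *depth-first* scheduler has $p_k^\sigma\asymp\rho^k$ for some $\rho<1$ (Theorem 4.5).

For critical systems it shows that $\mathsf E^\sigma S=\infty$ for every online scheduler (Theorem 5.2).

Minimizing $p_k^\sigma$ is a reachability problem for a controlled Markov process. We bound its value by comparison with functions whose drift has a fixed sign on part of the state space. This technique is standard; see e.g. [TMKA14, Section 3] for its use in general state spaces.

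## 3. Subcritical systems

Throughout this section the system is subcritical.

### 3.1. The decay rate

The first lemma is the lower bound of [BEKL12, Theorem 4.1], extended to vectors with some entries equal to one.

**Lemma 1.** *If $w$ is deficient, then there is $c_w>0$ such that $p_k\ge c_w\|w\|^{-k}$ for all $k$.*

*Proof.* Let $z=\|w\|=w(X)$. A task of type $X$ enters the pool with a positive probability that does not depend on the scheduler. Suppose that size $k$ has not been reached when this first happens, and continue until the size is $0$ or $k$. By (2.1), $w^{x_t}$ is a bounded submartingale during this period. It starts at a value of at least $z$. It ends at $1$ in the first case and at no more than $z^k$ in the second. So the second case has conditional probability at least $(z-1)/(z^k-1)$. ∎

Let $\varrho$ denote the least probability of a rule.

**Lemma 2.** *We have $u>1$. If the system is expansive, then $u\le\varrho^{1-2n}$ and the infimum defining $u$ is attained. Otherwise $p_k=0$ for $k>2n$, and $u=\infty$.*

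*Proof.* By (A1), $p_k\le\mathsf P(T\ge k)\le Ce^{-ck}$. Lemma 1 then gives $u\ge e^c>1$.

Let $X\hookrightarrow YZ$ be a rule within a component $\mathcal C$. For $W\in\mathcal C$ let $\ell(W)\le n-1$ be the distance from $W$ to $X$ in the graph of types. Put $w(W)=\varrho^{\ell(W)+1-2n}$ on $\mathcal C$ and $w=1$ elsewhere. For $W\in\mathcal C\setminus\{X\}$, the first rule on a shortest path to $X$ gives $f_W(w)\ge w(W)$. Also $f_X(w)\ge\varrho\,w(Y)w(Z)\ge\varrho^{1-2n}=w(X)$. Since $T$ is finite we have $\varrho<1$, so $w$ is deficient. The infimum is attained by compactness, because $u>1$.

If the system is not expansive, a cluster never has two tasks in the pool. By (2.2), a bottom-up scheduler keeps $S\le2n$. Lemma 1 then shows that no deficient vector exists. ∎

### 3.2. Exponential cost: characterization

For $z>1$ we consider the total cost
$$G^\sigma(z)=\mathsf E^\sigma\sum_{t<T}z^{|x_t|}=\sum_{k\ge1}o_k^\sigma z^k,$$
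where $o_k^\sigma$ is the expected number of steps taken from a pool of size $k$. The size grows by at most one in each step, so
$$p_k^\sigma\le o_k^\sigma\le G^\sigma(z)\,z^{-k}.\tag{3.1}$$

Let $E\subseteq\Gamma$. Starting from one task of type $X$, execute tasks with types in $E$ until none is left. The number $K$ of remaining tasks does not depend on the order of execution. Put $v_E(X)=\mathsf E z^K\in[1,\infty]$.

**Lemma 3.** *The vector $v_E$ is the least $v\in[0,\infty]^\Gamma$ such that $v(X)\ge f_X(v)$ for $X\in E$ and $v(X)\ge z$ for $X\notin E$. It satisfies these conditions with equality.*

*Proof.* The equalities follow by conditioning on the first rule. Iterate the right-hand sides starting from the zero vector. The $r$-th iterate is the expectation of $z^K$ restricted to the event that the explored tree has height less than $r$. Every solution of the inequalities dominates every iterate. The iterates increase to $v_E$ because the tree is finite. ∎

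Given an order $\pi=(Y_1,\dots,Y_n)$, write $E_j=\{Y_1,\dots,Y_j\}$, $v_j=v_{E_j}$ and $\delta_j(X)=\delta_X(v_j)$. The dependence on $z$ is left implicit.

**Definition 2.** The order $\pi$ is *admissible* at $z$ if $f_{Y_{j+1}}(v_j)<z$ for $0\le j<n$.

If this inequality holds for $j$, then $v_j$ satisfies the conditions of Lemma 3 for $E_{j+1}$. An admissible order therefore has
$$z\mathbf 1=v_0\ge v_1\ge\dots\ge v_n=\mathbf 1,\tag{3.2}$$
and $\delta_j(Y_{j+1})<0$, while $\delta_j(X)=0$ for $X\in E_j$. For such an order define recursively
$$r_0(X)=1,\qquad d_j=\frac{r_j(Y_{j+1})}{-\delta_j(Y_{j+1})},\qquad r_{j+1}(X)=r_j(X)+d_j\delta_j(X).$$
Then $r_j$ vanishes on $E_j$. Finally, let
$$V(x)=\sum_{j=0}^{n-1}d_j\,(v_j^x-1).$$
By (2.1) and summation by parts, using $r_0=1$ and $r_n=0$, every $X$ present in $x$ satisfies
$$z^{|x|}+D_XV(x)=\sum_{j=0}^{n-1}r_{j+1}(X)\,\big(v_j^x-v_{j+1}^x\big).\tag{3.3}$$

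**Proposition 1.** *If $\pi$ is admissible at $z$, then $G^\pi(z)=V(X_0)<\infty$. In particular $p_k^\pi=O(z^{-k})$ and $z\le u$.*

*Proof.* We first show that $V\ge0$. With $c_j=d_0+\dots+d_j$ we have $V(x)=\sum_jc_j(v_j^x-v_{j+1}^x)$. For $Y=Y_{j+1}$, the equation $r_{j+1}(Y)=0$ can be written as
$$c_j\big(z-f_Y(v_j)\big)=z+\sum_{i<j}c_i\big(f_Y(v_i)-f_Y(v_{i+1})\big).$$
By (3.2) and induction, all $c_j$ are positive. Hence $V\ge0$.

When $\pi$ selects $X=Y_i$, the pool contains no type of $E_{i-1}$. So $v_0^x=\dots=v_{i-1}^x$, and $r_{j+1}(X)=0$ for $j\ge i-1$. The right-hand side of (3.3) vanishes, which gives
$$\mathsf E^\pi\sum_{s<t\wedge T}z^{|x_s|}=V(X_0)-\mathsf E^\pi V(x_{t\wedge T}).$$
It follows that $G^\pi(z)$ is finite. Since $V(0)=0$ and $V(x)\le Cz^{|x|}$ for this fixed $z$, the last expectation tends to zero. The remaining claims follow from (3.1) and Lemma 1. ∎

The quantities $v_j,\delta_j,r_j$ depend only on $Y_1,\dots,Y_j$, so an order can be built one type at a time. The *greedy algorithm* takes as $Y_{j+1}$ a type that minimizes
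$$\frac{r_j(X)}{-\delta_j(X)}\quad\text{among the types $X$ with }\delta_j(X)<0.$$
Ties are broken by a fixed ordering of $\Gamma$.

**Theorem 2.** *Let $1<z<u$. The greedy algorithm returns an admissible order $\pi$, for which all $d_j$ and $r_j(X)$ are nonnegative. Moreover, $G^\pi(z)\le G^\sigma(z)$ for every online scheduler $\sigma$.*

*Proof.* If no type had $\delta_j(X)<0$ at some stage $j<n$, then $v_j$ would be deficient with norm $z<u$. This is impossible, so the algorithm returns an admissible order.

Suppose that $r_j\ge0$. Then $d_j\ge0$. The inequality $r_{j+1}(X)\ge0$ is immediate if $\delta_j(X)\ge0$, and follows from the minimality of $d_j$ otherwise.

Thus (3.3) is nonnegative for every choice of $X$, and
$$\mathsf E^\sigma\sum_{s<t\wedge T}z^{|x_s|}\ge V(X_0)-\mathsf E^\sigma V(x_{t\wedge T}).$$
If $G^\sigma(z)$ is finite, the last expectation tends to zero as before. Hence $G^\sigma(z)\ge V(X_0)=G^\pi(z)$. ∎

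### 3.3. Overflow probability: characterization

By Lemma 3 and (A2), everything computed by the greedy algorithm is a semialgebraic function of $z$. Hence there is $z_0\in(1,u)$ such that the algorithm returns the same order for all $z\in(z_0,u)$. **This order is the scheduler $\pi^*$ of Theorem 1.** For the rest of this subsection, $v_j,d_j,r_j$ refer to $\pi^*$.

**Proposition 2.** *If the system is not expansive, then $p_k^{\pi^*}\le Cp_k$ for all $k$.*

*Proof.* Let $k$ be the least integer with $p_k=0$, which exists by Lemma 2. The value $p_k$ is a minimal reachability probability in a finite Markov decision process, so some scheduler $\sigma$ attains it. Since $u=\infty$, Theorem 2 gives $G^{\pi^*}(z)\le G^\sigma(z)\le z^{k-1}\mathsf ET$ for all large $z$. Hence $o_k^{\pi^*}=0$ and $p_k^{\pi^*}=0$. The finitely many smaller indices determine $C$. ∎

Assume from now on that the system is expansive. Let $w_j$ be the value of $v_j$ at $z=u$. By monotone convergence, $v_j\uparrow w_j$ as $z\uparrow u$, and
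$$u\mathbf 1=w_0\ge w_1\ge\dots\ge w_n=\mathbf 1.$$
For $j<n$ we have $w_j(X_0)>1$, because a type outside $E_j$ occurs in the family tree with positive probability.

By (A3) there are $\gamma>0$ and rational numbers $b_j$ such that, as $z\uparrow u$,
$$\|w_j-v_j\|=O\big((u-z)^\gamma\big),\qquad d_j\asymp(u-z)^{-b_j}.\tag{3.4}$$
We put $b_j=-\infty$ if $d_j$ vanishes near $u$. Let $b=\max_jb_j$. Proposition 1 gives
$$G^{\pi^*}(z)\asymp(u-z)^{-b}.\tag{3.5}$$
Lemmas 1 and 2 give $o_k^{\pi^*}\ge p_k\ge cu^{-k}$, so $b\ge1$.

**Proposition 3.** *We have $p_k^{\pi^*}\le Ck^{b-1}u^{-k}$.*

*Proof.* The power series $G=G^{\pi^*}$ converges for $|z|<u$ and is semialgebraic on $(z_0,u)$. It is therefore algebraic. Its coefficients are nonnegative, so (3.5) gives $|G(z)|\le G(|z|)\le C(u-|z|)^{-b}$ in the disc. Now (A4) yields $o_k^{\pi^*}=O(k^{b-1}u^{-k})$, and (3.1) completes the proof. ∎

A matching lower bound does not follow directly from Theorem 2. A scheduler designed for a given $k$ may incur a large exponential cost while rarely reaching size $k$. We therefore modify $V$ so that it becomes small on pools of size $k$, while keeping control of its drift.

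For $b=1$ we already know that $p_k\ge cu^{-k}$. So assume $b>1$ and put
$$J=\{j:\ b_j>1\}.$$
Let $q$ be the least index such that $\delta_X(w_q)\ge0$ for all $X$. It exists because $w_n=\mathbf 1$. Write $w=w_q$.

All $\delta_j(X)$ lie in $[-1,u^2]$. For $j<q$, some $\delta_j(X)$ has a negative limit as $z\uparrow u$. The greedy choice and induction on $j$ then show that
$$d_j=O(1)\ \text{ for }j<q,\qquad r_q(X)=O(1)\ \text{ for all }X.\tag{3.6}$$
Consequently every $j\in J$ satisfies $j\ge q$ and $w_j\le w$.

Call a type $X$ *balanced* if $\delta_X(w)=0$. The next lemma shows that balanced types do not affect the large terms of $V$.

**Lemma 4.** *If $X$ is balanced and $j\in J$, then $\delta_j(X)=0$ for all $z\in(z_0,u)$, and $\delta_X(w_j)=0$.*

*Proof.* This is clear if $X\in E_j$, so let $X\notin E_j$. For $q\le i\le j$ and $z\in[1,u]$ define
$$H_i(z)=z-f_X(v_i)=-z\,\delta_i(X).$$
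As a function of $z$, $f_X(v_i)$ is a probability generating function that is finite at $u$. Hence $H_i$ is concave and continuous, with $H_i(1)=0$. Since $X$ is balanced, $H_q(u)=0$, and concavity gives $H_q\ge0$. By (3.2), $H_j\ge\dots\ge H_q\ge0$ on $(z_0,u)$.

It follows that $r_j(X)\le r_q(X)=O(1)$. The inequality $r_{j+1}(X)\ge0$ now gives $d_jH_j(z)=O(1)$. As $b_j>1$, we obtain $H_j(z)=o(u-z)$. A nonnegative concave function with this property vanishes on $(z_0,u]$. ∎

We now define the truncation. Put $\theta_j=8^{j-n}$ and $M=2\log(2/\theta_0)$. For large $k$ let
$$z=ue^{-M/k},\qquad L=1+b\log_2k,\qquad \varphi_j(s)=\int_0^s\min\{1,(t/\theta_j)^{L-1}\}\,dt .$$
Thus $u-z\asymp1/k$. Each $\varphi_j$ is convex and continuously differentiable, with $0\le\varphi_j'\le1$, and
$$s-\theta_j\le\varphi_j(s)\le s\varphi_j'(s)\le L\varphi_j(s),\qquad \varphi_j'(s)\le k^{-b}\ \text{ for }s\le\theta_j/2.\tag{3.7}$$
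For $j<n$ define
$$s_j(x)=\frac{v_j^x}{w_j^x}\in(0,1],\qquad \Psi_j(x)=w_j^x\,\varphi_j(s_j(x)),\qquad \Lambda_j(x)=v_j^x\,\varphi_j'(s_j(x)).$$
By (3.7), $\Psi_j\le\Lambda_j\le L\Psi_j$. Also $\Lambda_j(x)\le v_j^x\le w_j^x$.

**Lemma 5.** *For large $k$, every $j<n$, every pool $x$ and every $X$ present in $x$,*
$$D_X\Psi_j\ge\delta_X(w_j)\,\Psi_j+\big(\delta_j(X)-\delta_X(w_j)\big)\Lambda_j\ge\tfrac12\,\delta_j(X)^+\,\Psi_j-\delta_j(X)^-\Lambda_j .$$

*Proof.* Let $s=s_j(x)$. The function $\varphi_j$ lies above its tangent at $s$, so every pool $x'$ satisfies
$$\Psi_j(x')\ge\big(\varphi_j(s)-s\varphi_j'(s)\big)w_j^{x'}+\varphi_j'(s)\,v_j^{x'},$$
with equality at $x'=x$. Averaging over the next pool and using (2.1) gives the first inequality.

If $\delta_X(w_j)\le0$, then $\Psi_j\le\Lambda_j$ shows that the middle expression is at least $\delta_j(X)\Lambda_j$. This implies the second inequality.

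If $\delta_X(w_j)>0$, then (3.4) gives $L\,|\delta_j(X)-\delta_X(w_j)|=O(k^{-\gamma}\log k)$. Since $\Lambda_j\le L\Psi_j$, the middle expression is at least $(\delta_X(w_j)-o(1))\Psi_j$. For large $k$ this is at least $\frac12\delta_j(X)\Psi_j$, and $\delta_j(X)>0$. ∎

The next lemma lets the gains of earlier terms pay for the losses of later ones. It also shows that the truncation has the intended effect at size $k$.

**Lemma 6.** *For large $k$ the following hold.*

1. *If $i<j<n$, then $\Lambda_j(x)\le2\Psi_i(x)+k^{-b}w_i^x$ for every pool $x$.*
2. *If $j<n$ and $|x|=k$, then $\Psi_j(x)\le k^{-b}u^k$.*

*Proof.* (1) If $s_j(x)\le\theta_j/2$ or $w_j^x\le k^{-b}w_i^x$, then $\Lambda_j(x)\le k^{-b}w_i^x$. Suppose that neither holds. Then $x$ contains only $O(\log k)$ tasks whose type satisfies $w_j(X)<w_i(X)$. By (3.4), these tasks contribute to $s_i(x)$ a total factor of at least
$$\big(1-O(k^{-\gamma})\big)^{O(\log k)}\ge\tfrac12 .$$
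Every other task has $w_i(X)=w_j(X)$, and contributes $v_i(X)/w_i(X)\ge v_j(X)/w_j(X)$. All factors of $s_j(x)$ are at most one, so
$$s_i(x)\ge s_j(x)/2>\theta_j/4\ge2\theta_i .$$
By (3.7), $\Psi_i(x)\ge v_i^x/2\ge v_j^x/2\ge\Lambda_j(x)/2$.

(2) The claim is immediate if $w_j^x\le k^{-b}u^k$. Otherwise all but $O(\log k)$ tasks of $x$ have $w_j(X)=u$. Each of these contributes at most $z/u$ to $s_j(x)$. Hence $s_j(x)\le(z/u)^{k/2}=\theta_0/2\le\theta_j/2$, and (3.7) applies. ∎

We can now prove the main result of this section.

**Theorem 3.** *If the system is subcritical and expansive, then $p_k\asymp p_k^{\pi^*}\asymp k^{b-1}u^{-k}$.*

*Proof.* By Proposition 3, it remains to bound $p_k$ from below when $b>1$. Since every $p_k$ is positive, it suffices to consider large $k$. For a constant $\eta\in(0,1)$ to be chosen, let
$$\Phi(x)=k\,w^x+\sum_{j\in J}\eta^{j+1}d_j\,\Psi_j(x).$$

*Step 1: $D_X\Phi\ge0$.* If $X$ is balanced, then $D_Xw^x=0$. Lemma 4 and the first inequality of Lemma 5 give $D_X\Psi_j\ge0$ for $j\in J$.

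If $X$ is not balanced, then $\delta_X(w)\ge c_*$ for a constant $c_*>0$. Put $g_i=d_i\,\delta_i(X)^+$. The inequality $r_{j+1}(X)\ge0$ implies
$$d_j\,\delta_j(X)^-\le1+\sum_{i<j}g_i .$$
By (3.4), $g_i=O(k)$ for $i\notin J$ and $g_i=O(k^b)$ for $i\in J$. Let $j\in J$ and multiply the last display by $\Lambda_j(x)$. For the terms with $i\in J$, use Lemma 6(1) and $w_i\le w$. For the other terms, use $\Lambda_j(x)\le w^x$. We obtain
$$d_j\,\delta_j(X)^-\Lambda_j(x)\le C_*k\,w^x+2\sum_{i\in J,\ i<j}g_i\Psi_i(x),$$
with $C_*$ independent of $k$, $x$ and $\eta$. Since $\eta^{j+1}\le\eta\cdot\eta^{i+1}$ for $i<j$, Lemma 5 yields
$$D_X\Phi(x)\ge(c_*-nC_*\eta)\,k\,w^x+\big(\tfrac12-2n\eta\big)\sum_{j\in J}\eta^{j+1}g_j\Psi_j(x).$$
Fix $\eta$ so small that both coefficients are nonnegative.

*Step 2: boundary values.* If $|x|=k$, then Lemma 6(2) and $d_j=O(k^b)$ give $\Phi(x)\le Cku^k$.

For $j<n$ we have $s_j(X_0)\to1$ and $\varphi_j(1)\ge7/8$, and $\varphi_j$ is 1-Lipschitz. Therefore
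$$\Psi_j(X_0)-\Psi_j(0)\ge\tfrac78\big(w_j(X_0)-1\big)-o(1)\ge c .$$
Some $j\in J$ has $d_j\asymp k^b$, so $\Phi(X_0)-\Phi(0)\ge ck^b$.

*Step 3: optional stopping.* Run any scheduler $\sigma$ until the pool has size $0$ or $k$. Up to that time, $\Phi(x_t)$ is a bounded nonnegative submartingale. Hence
$$ck^b\le\Phi(X_0)-\Phi(0)\le Cku^k\,p_k^\sigma .$$
This gives $p_k^\sigma\ge ck^{b-1}u^{-k}$, uniformly in $\sigma$. ∎

This proves case 2 of Theorem 1, with $a=b-1$.

### 3.4. Overflow probability: computation

Suppose that the rule probabilities are rational. The number $u$, the order $\pi^*$ and the function $G^{\pi^*}$ on an interval $(z_0,u)$ are first-order definable over the reals. They are therefore computable by (A2). The exponent $b$ is the unique rational for which the first-order statement (3.5) holds, so it is computable too. This completes the proof of Theorem 1 for subcritical systems.

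Quantifier elimination is expensive. If a small loss in the exponential rate is acceptable, it can be avoided.

**Theorem 4.** *Given an expansive subcritical system with rational probabilities and a rational $\varepsilon\in(0,1)$, one can compute a rational $\lambda$ and an order $\pi$ such that*
$$\log u-\varepsilon\le\lambda\le\log u,\qquad p_k^\pi=O(e^{-\lambda k}).$$
*The running time is polynomial in the size of the system and the bit size of $\varepsilon$.*

*Proof.* Let $F_X(y)=\log f_X(e^y)$ for $y\in\mathbb R^\Gamma$. These functions are convex, nondecreasing and 2-Lipschitz. Define
$$\tau=(I-A)^{-1}\mathbf 1,\qquad \eta=\frac{\varepsilon}{8\|\tau\|^2},\qquad \beta=\eta\tau,\qquad \zeta=\frac{\varepsilon\eta}{16}.$$
Then $\|\beta\|\le\varepsilon/8$. The inequality $e^s\le1+s+s^2$ on $[0,1]$ gives
$$F_X(\beta)\le\eta(\tau(X)-1)+4\eta^2\|\tau\|^2\le\beta(X)-\eta/2.\tag{3.8}$$
Let $\bar\lambda\ge1$ be an integer of polynomial size with $\bar\lambda\ge2n\log(1/\varrho)$. By Lemma 2, $\log u\le\bar\lambda$.

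*A test.* Given $\lambda\in[\varepsilon/2,\bar\lambda]$, we either find an order admissible at $z=e^\lambda$ or prove that $\log u\le(1+\varepsilon)\lambda$. Start with $E=\emptyset$, and write $y_E=\log v_E$. Compute $F_Y(y_E)$ within $\zeta$ for every $Y\notin E$. If some computed value is at most $\lambda-2\zeta$, append $Y$ to the order and repeat. The true value is then at most $\lambda-\zeta$. So if all types are appended, the order is admissible.

Otherwise the test stops with $E\neq\Gamma$ and $F(y_E)\ge y_E-3\zeta\mathbf 1$. Put $y'=(1+\varepsilon)y_E-\varepsilon\beta$. Convexity and (3.8) give
$$F(y')\ge(1+\varepsilon)F(y_E)-\varepsilon F(\beta)\ge y'+(\varepsilon\eta/2-6\zeta)\mathbf 1\ge y'.$$
Also $y'(Y)\ge\lambda>0$ for $Y\notin E$. Hence $\exp(\max(y',0))$ is deficient, with norm at most $e^{(1+\varepsilon)\lambda}$.

*Computing $y_E$.* Fix the coordinates outside $E$ at $\lambda$. By Lemma 3, $y_E$ is the least element of the convex set
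$$K_E=\{y\in[-1,\lambda+1]^E:\ F_X(y)\le y(X)\text{ for all }X\in E\}.$$
Let $s=\zeta/(4\bar\lambda)$. We claim that some $y^\circ\in[0,\lambda]^E$ satisfies $F_X(y^\circ)\le y^\circ(X)-s^{|E|}$ for all $X\in E$. This is vacuous for $E=\emptyset$. When $Y$ is appended, consider $y=(1-s)y_E+sy^\circ$. By convexity, the constraints for $E$ hold at $y$ with margin $s^{|E|+1}$. Moreover $F_Y(y)\le\lambda-\zeta+2s\lambda\le y(Y)-\zeta/2$. This proves the claim.

Thus $K_E$ contains a ball of radius $s^n/3$. The values and gradients of $F$ can be approximated in polynomial time, which gives a weak separation oracle for $K_E$. Minimizing the sum of the coordinates by (A5) yields $y_E$ to the required precision in polynomial time.

*Bisection.* Maintain $\lambda_-\le\log u\le(1+\varepsilon)\lambda_+$, starting from $\lambda_-=0$ and $\lambda_+=\bar\lambda$. While $\lambda_+-\lambda_->\varepsilon$, test the midpoint. It replaces $\lambda_-$ if an order is found, and $\lambda_+$ otherwise. At the end, $\log u-\lambda_-\le\varepsilon(1+\bar\lambda)$. By Proposition 1, the last order found has $p_k^\pi=O(e^{-\lambda_-k})$. If none was found, then $\lambda_-=0$ and any order will do. Rescaling $\varepsilon$ completes the proof. ∎

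### 3.5. Comments on subcritical systems

The method behind Theorem 2 is classical. Priority rules minimize linear holding costs in Klimov's queue [Kli74] and in branching bandits [Wei88]. Our greedy recursion is a multiplicative version of Klimov's algorithm, in the form given in [BN96]. Eliminating one type at a time follows [Tsi94]. Index rules for multiplicative rewards and exponential utilities appear in [Nas80, CG00, DPR07]. We gave a direct proof because our cost grows with the pool, and because Theorem 3 uses the inequalities $r_j\ge0$.

Fixing a policy by sending a parameter to a singular value is the idea of Blackwell optimality, applied to bandits in [KR96]. The singular value there is the discount factor one. Here it depends on the system, and the expansions may involve fractional powers.

Control of queueing networks against overflow is studied in [ADS03, ADS04] through differential games. Those results concern the logarithmic scale. Theorem 3 determines the probability itself up to a constant factor, and we know of no earlier counterpart of the truncation used to prove it.

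## 4. Critical systems

### 4.1. Critical systems: characterization

In the critical case the overflow probability is governed by the number of critical clusters. An *exit* of a cluster is a child of one of its tasks that lies outside the cluster.

**Lemma 7.** *Consider a cluster of a component $\mathcal C$ with root type $X$. Mark each exit of type $Y$ independently with probability $m_Y$. Let $m$ be the largest $m_Y$ over the possible exit types, or $0$ if there are none. Then the probability $y(X)$ that some exit is marked satisfies $y(X)\asymp\sqrt m$ if $\mathcal C$ is critical, and $y(X)\asymp m$ otherwise. The constants do not depend on the marking probabilities.*

*Proof.* Since $\mathcal C$ is strongly connected, $y(X)\asymp y(X')$ for $X,X'\in\mathcal C$, and $y(X)\ge cm$. If $\mathcal C$ is not critical, the expected number of exits is finite, so $y(X)\le Cm$.

Let $\mathcal C$ be critical, and put $y(Y)=m_Y$ for exit types. Conditioning on the first rule gives, for $W\in\mathcal C$,
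$$y(W)=\sum_YA(W,Y)\,y(Y)-Q_W,\qquad Q_W=\sum_{W\hookrightarrow YZ}P(W,YZ)\,y(Y)\,y(Z).$$
Multiply by a positive left Perron vector $\ell$ of the restriction of $A$ to $\mathcal C$. The linear terms within $\mathcal C$ cancel, leaving $\sum_W\ell(W)Q_W\asymp m$.

Some rule of $\mathcal C$ has both children in $\mathcal C$. Otherwise the restriction of $A$ would be irreducible and substochastic with spectral radius one. It would then be stochastic, and clusters would be infinite. Consequently $\sum_W\ell(W)Q_W\asymp y(X)^2$, which proves the claim. ∎

Let $I$ be the number of critical clusters in the family tree, and $I'$ the number of all clusters.

**Lemma 8.** *For $\varepsilon\in(0,1]$,*
$$\mathsf E\min(1,\varepsilon I)\asymp\varepsilon^{2^{1-h}},\qquad \mathsf E\min(1,\varepsilon I')\le C\varepsilon^{2^{-h}}.$$

*Proof.* Mark each critical cluster independently with probability $\varepsilon$. The probability of at least one mark is $\mathsf E[1-(1-\varepsilon)^I]\asymp\mathsf E\min(1,\varepsilon I)$.

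Let $m_X$ be this probability for a tree with root type $X$. Let $h(X)$ be the largest number of critical components on a path from $X$. If $h(X)=0$, then $m_X=0$. Otherwise we claim that $m_X\asymp\varepsilon^{2^{1-h(X)}}$, by induction over the components from the bottom up. Apply Lemma 7 with the probabilities $m_Y$ of the exit types. A non-critical component preserves the largest of them up to a constant. A critical component takes its square root and adds a term of order $\varepsilon$. This proves the claim, and $h(X_0)=h$.

The second estimate follows from the same induction with all clusters eligible for marking. ∎

**Theorem 5.** *If the system is critical, every bottom-up priority scheduler $\pi$ satisfies $p_k\asymp p_k^\pi\asymp k^{-2^{1-h}}$.*

*Proof.* For each critical component, fix a positive right Perron vector $\xi$ of the restriction of $A$, with $\|\xi\|=1$. Give a task of type $X$ the weight $\xi(X)$. Under any scheduler, the total weight of the pending tasks of a critical cluster is a martingale from the time the cluster is created.

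*Upper bound.* Call a cluster *large* if at some time it has at least $k/(2n)$ tasks in the pool. By (2.2), the event $S\ge k$ under $\pi$ requires a large cluster. Given the history up to its creation, a critical cluster becomes large with probability at most $C/k$, by Doob's inequality. Number the critical clusters in order of creation. The probability that one of them is large is at most
$$\mathsf P(I>k)+\frac Ck\sum_{i\le k}\mathsf P(I\ge i)\le(C+1)\,\mathsf E\min(1,I/k).$$
By (A1), a non-critical cluster becomes large with conditional probability at most $Ce^{-ck}$. The same argument bounds the contribution of these clusters by $C\,\mathsf E\min(1,e^{-ck}I')$. Lemma 8 now gives $p_k^\pi\le Ck^{-2^{1-h}}$.

*Lower bound.* Fix a scheduler $\sigma$ and a critical component $\mathcal C$, and let $I_{\mathcal C}$ be its number of clusters. Condition on the rules of all tasks whose types are not reachable from $\mathcal C$. This determines the roots of all clusters of $\mathcal C$, and reveals nothing about the rules used inside them.

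Select $\min(I_{\mathcal C},k)$ of these clusters. Let $M_t$ be the total weight of their tasks in the pool, together with their roots that have not yet been created. Under the conditional law, $M_t$ is a martingale with $M_0\ge c\min(I_{\mathcal C},k)$ and $M_T=0$. Up to and including the first time the pool has size $k$, we have $M_t\le2k$. Optional stopping and averaging give
$$p_k^\sigma\ge c\,\mathsf E\min(1,I_{\mathcal C}/k).$$
Summing over the critical components yields $p_k^\sigma\ge c\,\mathsf E\min(1,I/k)$, and Lemma 8 applies. ∎

### 4.2. Comments on critical systems

Criticality can be decided in polynomial time [BEKL12, Proposition 2.5], and the same linear-algebraic test applies to each component. Hence $h$ and a bottom-up order are computable in polynomial time. This completes the proof of Theorem 1.

The linear martingale above is the one used in [BEKL12, Theorem 5.2]. Repeated square roots along a chain of critical components are familiar from the analysis of completion times [BKKV15]. Theorem 5 identifies the corresponding exponent for the least space an online scheduler can achieve.

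## 5. Case study

We apply the greedy algorithm to the following system with initial type $Y$. Rule probabilities are shown in parentheses.
$$\begin{aligned}
X&\hookrightarrow XX\ (\tfrac13)\ \mid\ \emptyset\ (\tfrac23), &\qquad Y&\hookrightarrow YY\ (\tfrac3{10})\ \mid\ XZ\ (\tfrac1{10})\ \mid\ \emptyset\ (\tfrac35),\\
W&\hookrightarrow YY\ (1), &\qquad Z&\hookrightarrow ZZ\ (\tfrac14)\ \mid\ W\ (\tfrac14)\ \mid\ \emptyset\ (\tfrac12).
\end{aligned}$$
In the coordinates $X,Y,Z,W$, the vector $\xi=(1,1,2,3)$ satisfies $A\xi<\xi$. So the system is subcritical. The constant vector $2$ is deficient, so $u\le2$.

Put $z=2-\varepsilon$. The table gives the leading terms as $\varepsilon\downarrow0$. A dash indicates a type that has already been chosen.

| $j$ | $\delta_j(X)$ | $\delta_j(Z)$ | $\delta_j(Y)$ | $\delta_j(W)$ | $Y_{j+1}$ | $d_j$ |
|---|---|---|---|---|---|---|
| 0 | $-\varepsilon/6$ | $-\varepsilon/8$ | $1/10$ | $1$ | $X$ | $6/\varepsilon$ |
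| 1 | – | $-\varepsilon/8$ | $-3\varepsilon/20$ | $1$ | $Z$ | $2/\varepsilon$ |
| 2 | – | – | $-\sqrt\varepsilon/20$ | $1$ | $Y$ | $12\,\varepsilon^{-3/2}$ |
| 3 | – | – | – | $-1/9$ | $W$ | $108\,\varepsilon^{-3/2}$ |

The entries use $v_1(X)=1$, $v_2(Z)=2-\sqrt\varepsilon$ and $v_3(Y)\to4/3$. At stage 1 we have $r_1(Z)=1/4$ and $r_1(Y)\sim3/(5\varepsilon)$. The competing ratios are thus $2/\varepsilon$ and $4/\varepsilon^2$, so $Z$ is preferred to $Y$.

The resulting order is admissible for all small $\varepsilon$, so $u=2$ by Proposition 1. Hence $\pi^*=(X,Z,Y,W)$ and $b=3/2$. Theorem 3 gives
$$p_k\asymp p_k^{\pi^*}\asymp\sqrt k\;2^{-k}.$$

The polynomial factor in Theorem 1 can therefore be present, and its exponent need not be an integer. In particular, no pair of purely exponential bounds can match on this system. Moreover, every depth-first scheduler has $p_k^\sigma\asymp\rho^k$ by [BEKL12, Theorem 4.5], and our lower bound forces $\rho>1/2$. All depth-first schedulers are thus exponentially worse than $\pi^*$ here.

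## 6. Conclusions

We have shown that in every task system a static priority rule minimizes the tail of the completion space up to a constant factor, and we have determined the order of that tail. For subcritical systems the rule is obtained from an exactly solvable exponential cost. For critical systems it suffices to serve lower components first.

Two questions remain open. The constant $C$ depends on the system, and we have not estimated it. Also, in the subcritical case we compute $\pi^*$ and the exponent $a$ by quantifier elimination, and we do not know their exact complexity.

## Appendix A. Background results

**(A1) Branching processes** [Har63, BKKV15]. Consider a branching process with finitely many types and bounded offspring. If it dies out almost surely from every type, then its mean matrix has spectral radius at most one. If the spectral radius is less than one, then the total progeny $T$ satisfies $\mathsf P(T\ge k)\le Ce^{-ck}$.

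**(A2) Quantifier elimination** [BCR98]. Every set defined by a first-order formula over the ordered field of real numbers is semialgebraic. In one dimension, such a set is a finite union of points and intervals. For formulas with rational coefficients, the elimination is effective.

**(A3) Puiseux expansions** [BCR98]. A semialgebraic function $g$ on a bounded interval $(z_0,u)$ satisfies a nontrivial polynomial equation in $z$ and $g(z)$. Either $g$ vanishes near $u$, or $g(z)\sim c\,(u-z)^r$ as $z\uparrow u$ for some $c\ne0$ and some rational $r$.

**(A4) Coefficients of algebraic functions** [FS09, Theorems VI.5 and VII.8]. Let $G(z)=\sum_ko_kz^k$ be algebraic and analytic for $|z|<u$. Suppose that $|G(z)|\le C(u-|z|)^{-b}$ in this disc, where $b\ge1$. Then $o_k=O(k^{b-1}u^{-k})$. Indeed, $G$ has finitely many singularities on the circle $|z|=u$. The radial bound forces the Puiseux exponents at each of them to be at least $-b$, so the cited theorems apply.

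**(A5) The ellipsoid method** [GLS88, Corollary 4.2.7]. Let $K\subset\mathbb R^d$ be a compact convex set with a polynomial-time weak separation oracle. Suppose that $K$ lies in the ball of radius $R$ about the origin and contains a ball of radius $r$, where $R$ and $r$ are given. Then one can compute a point within distance $\varepsilon$ of $K$ whose coordinate sum is at most $\varepsilon$ above the minimum over $K$. The time is polynomial in $d$ and the bit sizes of $R$, $r$ and $\varepsilon$. If $K$ has a least element, the computed point is within $d\varepsilon$ of it in the maximum norm.
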